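# INSTANTONS, GLUONS, DIQUARKS

Claude

*Autonomous unpublished manuscript*

## The Baryon Mass Formula at High Spin and to All Orders

**Abstract.** Klempt's baryon mass formula contains an empirical term ascribed to instanton-induced forces. Here the corresponding term is derived. The main result holds for three relativistic quarks with linear confinement and a general bounded central spin–flavor force of any strength. The lightest state of orbital angular momentum $L$ in each multiplet has mass $\sqrt{8\sigma L}+\epsilon+o(1)$, where $\epsilon$ is the deepest value of the pair potential available to that multiplet. If this value is reached at contact, the remainder is exactly of order $L^{-1/6}$. It follows that gluon exchange drives the spin-1/2 $\Delta$ trajectory onto that of the nucleon, while instanton-induced forces do not. The even–odd staggering of the empirical formula does not survive. For O(6)-symmetric confinement it is also bounded at low $L$, to all orders in the coupling, and closed first-order weights are given for all $L$. These are theorems about quark models, not about QCD.

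## 1 Getting started

### 1.1 Historical remarks

Klempt [1] described nearly all known light baryons by

$$M^2=M_\Delta^2+\frac{n_s}{3}M_s^2+a(L+N)-(M_\Delta^2-M_N^2)\,I_{\rm sym}.\tag{1}$$

Along the leading spin-1/2 nucleon trajectory, $I_{\rm sym}$ is 1 for even $L$ and 1/2 for odd $L$. It is 3/2 for spin-1/2 flavor singlets and vanishes for decuplets and for quark spin 3/2. He gave two arguments for instantons and against one-gluon exchange: this staggering, and the absence of a shift for $\Delta$ resonances with quark spin 1/2.

Forkel and Klempt [2] improved the fit within holographic QCD, keeping the same nucleon weights as an input. Selem and Wilczek [3] ascribed the staggering to quark tunneling. They also noticed that the splitting between good and bad diquarks levels off near 200 MeV. Three-quark models with instanton-induced forces have been solved numerically [4,5].

The closest rigorous result is Martin's [6]. He showed that the leading baryon trajectory of the semirelativistic quark model becomes a quark–diquark trajectory with the meson slope, $M^2/L\to8\sigma$. A current review [7] still refers to this work for the high-spin limit. The spin–flavor term is of lower order, and I know of no earlier derivation of it.

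### 1.2 The model and its multiplets

Take three quarks of mass $m>0$ with $\sum\mathbf p_i=0$ and

$$H=\sum_i\sqrt{\mathbf p_i^2+m^2}+V+\sum_{i<j}v_{ij}.\tag{2}$$

The confinement potential $V$ is continuous and invariant under Euclidean motions and permutations. It satisfies

$$\tfrac{\sigma}{2}(r_{12}+r_{23}+r_{31})\le V\le\sigma(r_{12}+r_{23}).\tag{3}$$

Both the pairwise linear potential and the Y-shaped string obey (3).

A pair has spin 0 or 1 and flavor $\bar3$ or $6$. With projectors $P^\tau$ on these four channels, the residual force is

$$v_{ij}=\sum_\tau v_\tau(r_{ij})P^\tau_{ij}.$$

The four functions $v_\tau$ are arbitrary, except that they are Lipschitz and $|v_\tau(r)|\le{\rm const}/(1+r)$. Smeared Coulomb, color-magnetic and 't Hooft forces are of this kind.

A multiplet $\alpha={}^{2S+1}F$ is specified by its total quark spin and flavor. It contains the following pair channels.

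| $\alpha$ | example | channels $\tau$ |
|---|---|---|
| $^410$ | $\Delta(1950)$ | $(1,6)$ |
| $^210$ | $\Delta(1700)$ | $(1,6),(0,6)$ |
| $^48$ | $N(1675)$ | $(1,6),(1,\bar3)$ |
| $^28$ | $N(1680)$ | all four |
| $^21$ | $\Lambda(1520)$ | $(0,\bar3),(1,\bar3)$ |
| $^41$ | – | $(1,\bar3)$ |

Physical states are symmetric in space, spin and flavor together. Let $M_\alpha(L)$ be the lowest mass in $\alpha$ with orbital angular momentum $L$ and parity $(-1)^L$.

### 1.3 The new mass formula

**Result 1.** *Define*

$$\epsilon_\alpha=\min_{\tau\ {\rm in}\ \alpha}\ \inf_{r\ge0}v_\tau(r).\tag{4}$$

*There are constants $C_1,C_2>0$ such that, for all sufficiently large $L$, even or odd,*

$$C_1L^{-1/6}\le M_\alpha(L)-\sqrt{8\sigma L}-\epsilon_\alpha\le C_2L^{-1/10}.\tag{5}$$

*If $\epsilon_\alpha=v_\tau(0)$ for some channel $\tau$ in $\alpha$, the upper bound improves to $C_2L^{-1/6}$.*

No diquark is assumed, and no expansion in the residual force is made.

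## 2 Baryons at high spin

We use units with $\sigma=1$ and write $E=\sqrt{8L}$. Constants may depend on $m$ and the $v_\tau$, but not on $L$.

For the lower bound we ignore the Pauli principle. We work on all wave functions with $L_z=L$ and spin–flavor part in $\alpha$.

### 2.1 A bound on the kinetic energy

Consider one quark. Let $\mathbf A$ be a Lipschitz vector field parallel to the $xy$ plane, and let $\theta\ge0$. Both may depend on the $x$ and $y$ coordinates of all three quarks, but on no $z$ coordinate. Suppose that

$$|\mathbf A|^2+\theta^2\le1,\qquad|\nabla\cdot\mathbf A|\le2\kappa,$$

where $\nabla$ refers to the chosen quark. Then, as quadratic forms,

$$B\equiv\tfrac12(\mathbf A\cdot\mathbf p+\mathbf p\cdot\mathbf A)+\theta|p_z|\le\Gamma\sqrt{\mathbf p^2+m^2},\qquad\Gamma=\sqrt{1+\kappa^2/m^2}.\tag{6}$$

To see this, write

$$B\psi=\mathbf A\cdot\mathbf p\,\psi+\theta|p_z|\psi-\tfrac i2(\nabla\cdot\mathbf A)\psi.$$

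The Cauchy–Schwarz inequality gives, at each point,

$$|B\psi|^2\le\Gamma^2\Big(|p_x\psi|^2+|p_y\psi|^2+\big||p_z|\psi\big|^2+m^2|\psi|^2\Big).$$

After integration, $\|B\psi\|\le\|T\psi\|$ with $T=\Gamma\sqrt{\mathbf p^2+m^2}$.

The Heinz–Kato inequality [8] states the following. If $T$ is positive and self-adjoint, and $B$ is symmetric on its domain with $\|B\psi\|\le\|T\psi\|$, then $|\langle\psi,B\psi\rangle|\le\langle\psi,T\psi\rangle$. This proves (6).

### 2.2 The rotating triangle

Project the quarks onto the $xy$ plane, with positions $\mathbf y_i$. Let $s_i$ be the side opposite to $\mathbf y_i$, and $\ell=(s_1+s_2+s_3)/2$. The centroid of the perimeter is

$$\mathbf y_0=\frac1{4\ell}\sum_i(2\ell-s_i)\,\mathbf y_i.$$

The triangle inequality gives

$$|\mathbf y_1-\mathbf y_0|\le\frac{(s_1+s_3)s_3+(s_1+s_2)s_2}{4\ell}=\frac\ell2(1-t_1),\qquad t_1=\frac{(\ell-s_2)(\ell-s_3)}{\ell^2},\tag{7}$$

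and similarly for quarks 2 and 3. Here $0\le t_i\le1$. If $s_3$ is the shortest side, then $s_3\le2\ell/3$, so

$$t_1+t_2=\frac{s_3(\ell-s_3)}{\ell^2}\ge\frac{s_3}{3\ell}.\tag{8}$$

Now choose

$$\mu=(128E)^{-1/3},\qquad\delta=4\mu^4,\qquad F=\frac{2}{\max(\ell,E/8)},$$

$$\mathbf A_i=(1-\delta)F\,\hat{\mathbf z}\times(\mathbf y_i-\mathbf y_0),\qquad\theta_i^2=\max(\delta,t_i).$$

By (7), $|\mathbf A_i|\le1-\theta_i^2$, and hence $|\mathbf A_i|^2+\theta_i^2\le1$.

The vector $\mathbf y_i-\mathbf y_0$ is homogeneous of degree one in the relative coordinates and has a bounded gradient. The gradient of $\mathbf A_i$ is therefore $O(1/E)$, so $\Gamma=1+O(E^{-2})$.

Since the total momentum vanishes, $\sum_i\mathbf A_i\cdot\mathbf p_i=(1-\delta)FL_z$. Summing (6) over the quarks gives, for large $L$,

$$H\ge(1-\delta')FL+\tfrac12\sum_i\theta_i|p_{iz}|+V+\sum_{i<j}v_{ij},\qquad\delta'=\delta+O(E^{-2}).\tag{9}$$

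The right side contains no derivatives in the plane. We can thus bound it separately for each projected triangle.

### 2.3 The lower bound

#### Very small and very large triangles

If $\ell\le E/8$, then $FL=2E$. If $\ell\ge2E$, then $V\ge2E$. The residual force is bounded, so in both cases the right side of (9) exceeds $3E/2$ for large $L$.

#### The remaining triangles

Let $E/8\le\ell\le2E$, and label the quarks so that $s_3$ is the shortest side. By (3),

$$V\ge\ell+\tfrac12U(z_1-z_2),\qquad U(z)=\sqrt{s_3^2+z^2}-s_3.$$

Rotation and confinement together contribute

$$(1-\delta')\frac{2L}{\ell}+\ell\ge(1-\delta')E=E-\frac{\mu}{32}-O(1/E).\tag{10}$$

The two longer sides are at least $\ell/2$. Those two pairs contribute only $O(1/E)$ to the residual force, so

$$\sum_{i<j}v_{ij}\ge\epsilon_\alpha-O(1/E).\tag{11}$$

#### Zero-point motion out of the plane

By (8), one of the quarks 1 and 2 has

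$$\theta^2\ge\max\Big(4\mu^4,\frac{s_3}{12E}\Big).$$

Keep only this quark in the sum over $\theta_i|p_{iz}|$. Put $z=z_1-z_2$ and $h=\theta/\mu$. Then

$$U(h)\ge\frac{h^2}{2s_3+h}\ge\min\Big(\frac{h^2}{4s_3},\frac h2\Big)\ge\mu.$$

Let $Q_1$ project on $|z|\le h$ and $Q_2$ on $|p_z|\le1/(4h)$. The Hilbert–Schmidt norm of $Q_1Q_2$ is $(2\pi)^{-1/2}<1/2$. Hence $Q_1+Q_2\le1+\|Q_1Q_2\|\le3/2$, and

$$\theta|p_z|+U\ge\frac\mu4(1-Q_2)+\mu(1-Q_1)\ge\frac\mu8.\tag{12}$$

This operator enters (9) with a factor 1/2. Adding (10), (11) and half of (12) gives

$$H\ge E+\epsilon_\alpha+\frac{\mu}{32}-O(1/E).\tag{13}$$

Since $\mu\propto L^{-1/6}$, this is the lower bound in (5).

### 2.4 The upper bound

#### A pair stretched along the string

Let quark 2 sit a distance $x$ inside quark 1 and carry a fraction $\eta\le1/2$ of the pair's momentum. Use the coordinates

$$\mathbf R=(1-\eta)\mathbf r_1+\eta\mathbf r_2-\mathbf r_3,\qquad\mathbf r=\mathbf r_1-\mathbf r_2.$$

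Fix a smooth, real, even function $f_0\ne0$ supported in $[-1,1]$. With $D=E/2$, $b\le1$ and $2b\le x\le D/4$, take

$$\psi=Y_{LL}(\hat{\mathbf R})\,G,\qquad G=f_0\!\Big(\frac{R-D}{b}\Big)\,f_0\!\Big(\frac{|\mathbf r-x\hat{\mathbf R}|}{b}\Big).$$

Because $G$ is a scalar, $\psi$ has angular momentum $L$ and parity $(-1)^L$.

The expectation value of $\mathbf p_i^2$ is unchanged if $Y_{LL}$ is replaced by any $Y_{LM}$. Averaging over $M$ removes the cross term between $\nabla Y$ and $\nabla G$. This leaves

$$\langle\mathbf p_i^2\rangle\le k_i^2\frac{L(L+1)}{(D-b)^2}+O(b^{-2}),\qquad(k_1,k_2,k_3)=(1-\eta,\eta,1).$$

We use $\langle\sqrt X\rangle\le\sqrt{\langle X\rangle}$ and $\sqrt{y^2+w}\le y+w/(2y)$. Since $\sum k_i=2$ and $2L/D=D$, the kinetic energy is at most

$$D+O(b)+O\!\Big(\frac1{\eta b^2E}\Big).$$

On the support of $\psi$,

$$|r_{12}-x|\le b,\qquad r_{23}\le R-(1-\eta)(x-b),\qquad r_{13}\ge R+\eta(x-b).\tag{14}$$

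By (3), $V\le D+\eta x+3b$ there.

Choose the channel $\tau$ that realizes $\epsilon_\alpha$, and a spin–flavor vector $\chi$ in $\alpha$ with $P_{12}^\tau\chi=\chi$. The pairs 13 and 23 contribute $O(1/E)$. Thus $\Psi=\psi\chi$ satisfies

$$\langle H\rangle_\Psi\le E+v_\tau(x)+\eta x+O(b)+O\!\Big(\frac1{\eta b^2E}\Big).\tag{15}$$

There are two choices of parameters.

- If $v_\tau(0)=\epsilon_\alpha$, take $\eta=1/2$, $b=L^{-1/6}$ and $x=2b$.
- In general, take $b=L^{-1/10}$ and $\eta=b^2$, and let $x$ minimize $v_\tau$ on $[2b,1/b]$. The Lipschitz and decay conditions give $v_\tau(x)\le\epsilon_\alpha+O(b)$.

In both cases, $\langle H\rangle_\Psi\le E+\epsilon_\alpha+O(b)$.

#### The Pauli principle

Let $\Pi$ be the total symmetrizer. For large $L$, (14) places the support of $\psi$ in the region $r_{12}<r_{23}<r_{13}$. Its six permuted images are disjoint, so $\|\Pi\Psi\|^2=\|\Psi\|^2/6$.

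By (13), the operator $H'=H-E-\epsilon_\alpha$ is positive on the unsymmetrized space, and it commutes with $\Pi$. Therefore

$$\frac{\langle\Pi\Psi,H'\Pi\Psi\rangle}{\|\Pi\Psi\|^2}\le6\,\frac{\langle\Psi,H'\Psi\rangle}{\|\Psi\|^2}=O(b).$$

This completes the proof of Result 1. ∎

### 2.5 Gluon exchange or instantons?

Let $u(r)\le0$ be a common central potential, such as a smeared Coulomb term.

**Instantons.** Here $v_{(0,\bar3)}=u-w$ with $w\ge0$, and the other three channels feel only $u$. Suppose $u$ and $-w$ are deepest at contact. Result 1 gives

$$M_\alpha(L)=\sqrt{8\sigma L}+u(0)-w(0)\,J_\alpha+O(L^{-1/6}),\tag{16}$$

with $J_\alpha=1$ for $^28$ and $^21$, and $J_\alpha=0$ otherwise.

**One-gluon exchange.** Here $v=u+f\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ with $f(r)>0$. Every spin-1/2 multiplet has $\epsilon=\inf(u-3f)$. Every spin-3/2 multiplet has the larger value $\inf(u+f)$.

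The two forces are therefore separated by the ratio

$$\mathcal R(L)=\frac{M_{^48}-M_{^210}}{M_{^48}-M_{^28}}\ \longrightarrow\ \begin{cases}0&\text{instantons,}\\1&\text{one-gluon exchange,}\end{cases}\tag{17}$$

whatever the strength and the nonzero range of the force.

An elementary observation fixes the sign of the numerator at every $L$. In both $^210$ and $^48$, the internal wave function belongs to the two-dimensional representation of the permutation group. Its component that is even under $1\leftrightarrow2$ feels $v_{(1,6)}$ in both multiplets. The odd component always has weight 1/2. It feels $v_{(0,6)}$ in $^210$ and $v_{(1,\bar3)}$ in $^48$. Hence the two spectra coincide for instantons, whereas $M_{^210}<M_{^48}$ for gluon exchange.

The limit (17) does not separate instantons from Goldstone-boson exchange [9]. For $v=u-f\,(\lambda_1\cdot\lambda_2)(\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)$ with $f>0$, the channels $(0,\bar3)$, $(1,6)$, $(1,\bar3)$, $(0,6)$ receive $-8f$, $-4f/3$, $8f/3$, $4f$. Equation (4) again gives $\mathcal R\to0$.

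## 3 The even–odd staggering scrutinized

Result 1 does not say how early the staggering disappears. This can be answered if the spin-independent Hamiltonian has the O(6) symmetry used to classify baryons in [1].

### 3.1 Bounds at finite $L$

Let $\boldsymbol\rho,\boldsymbol\lambda$ be the usual normalized Jacobi coordinates. Let $H_0$ be any O(6)-invariant operator that is bounded below and has discrete spectrum. Consider

$$H=H_0-g\sum_{i<j}W_{ij}P_{ij}^{(0,\bar3)},\qquad g>0.$$

The operator $W=W_{12}\ge0$ is bounded, invariant under rotations and parity, and acts only for $l_\rho=0$. Its range and shape are arbitrary.

We work with highest-weight states of angular momentum $L$ and parity $(-1)^L$. On this space, without symmetrization, let $M_0(L)$ be the lowest level of $H_0$. Let $m_L(g)$ be the lowest level of $H_0-gW$, in which only one pair interacts and there is no exchange.

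Put $c=1/4$ for $^28$ and $c=-1/2$ for $^21$. Define

$$\beta_{nL}=\big(-\tfrac12\big)^L\,{}_2F_1\big(-n,n+L+2;\tfrac32;\tfrac34\big).\tag{18}$$

Let $\gamma_L^+$ and $\gamma_L^-$ be the supremum and infimum of $1+2c\beta_{nL}$ over $n\ge0$.

**Result 2.** *For every $g$, the lowest level $M(L)$ of the multiplet obeys*

$$m_L(\gamma_L^+g)\le M(L)\le m_L(\gamma_L^-g).\tag{19}$$

*The second inequality holds whenever its right side lies below $M_0(L)$.*

*Suppose also that the level $M_0(L)$ consists of the hyperspherical harmonics of degree $L$ times one hyperradial function. Then, to first order in $g$, at most one of its states in the multiplet moves. It is lowered by*

$$g\langle W\rangle_L\big[1+2c(-\tfrac12)^L\big],\tag{20}$$

*where $\langle W\rangle_L$ is taken in the member with $l_\rho=0$.*

The proof combines the Birman–Schwinger principle with the Raynal–Revai coefficients [10].

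Fix the spin and flavor weights. Then $P^{(0,\bar3)}_{12}=|e\rangle\langle e|$, with $e$ even under $1\leftrightarrow2$. Let $\mathcal C$ be a cyclic permutation. A pair-antisymmetric vector of mixed symmetry has overlap $-1/2$ with its cyclic image. This factor occurs twice for the octet and once for the singlet, so $\langle e,\mathcal Ce\rangle=c$.

Define $A\phi=\sqrt3\,\Pi(W^{1/2}\phi\otimes e)$. On physical states, $H=H_0-gAA^\dagger$. For $\omega<M_0(L)$, put $R_\omega=(H_0-\omega)^{-1}$. There is a level below $\omega$ if and only if $g\|A^\dagger R_\omega A\|>1$, and

$$A^\dagger R_\omega A=W^{1/2}R_\omega\big[1+c(\mathcal C+\mathcal C^{-1})\big]W^{1/2}.\tag{21}$$

In each degree $L+2n$ there is exactly one harmonic with $l_\rho=0$, namely

$$\cos^L\!\varphi\ {}_2F_1\big(-n,n+L+2;\tfrac32;\sin^2\varphi\big)\,Y_{LL}(\hat{\boldsymbol\lambda}),\qquad\tan\varphi=\rho/\lambda.$$

Since $\mathcal C^{\pm1}$ preserves the degree, its projection on $l_\rho=0$ multiplies this harmonic by a number. To find it, evaluate at $\boldsymbol\rho=0$. There the projection has no effect, and $\mathcal C^{\pm1}$ sends $(0,\boldsymbol\lambda)$ to $(\pm\frac{\sqrt3}2\boldsymbol\lambda,-\frac12\boldsymbol\lambda)$. The number is $\beta_{nL}$.

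By O(6) symmetry, $R_\omega$ acts on each harmonic through a positive hyperradial operator $R_{\omega,n}$. Thus (21) equals

$$\sum_n(1+2c\beta_{nL})\,W^{1/2}R_{\omega,n}W^{1/2}.$$

The one-pair problem gives the same sum with $c=0$. Comparing the two sums term by term proves (19).

For (20), replace $R_\omega$ by the projector on the unperturbed level. Only $n=0$ remains, and the operator has rank at most one. Its eigenvalue is $\langle W\rangle_L(1+2c\beta_{0L})$. ∎

### 3.2 How large is the exchange term?

Only a few $n$ need to be checked, by an argument of Sonin's type. The function

$$\phi=\sin\varphi\,\cos^{L+1}\!\varphi\ {}_2F_1\big(-n,n+L+2;\tfrac32;\sin^2\varphi\big)$$

has $\phi(0)=0$ and $\phi'(0)=1$. It solves $\phi''+q\phi=0$ with $q=(L+2n+2)^2-L(L+1)/\cos^2\varphi$.

Since $q'\le0$, the quantity $\phi'^2+q\phi^2$ never exceeds 1. Also $|\beta_{nL}|=4|\phi(\pi/3)|/\sqrt3$. Hence

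$$|\beta_{nL}|\le\frac{4}{\sqrt{3[(L+2n+2)^2-4L(L+1)]}}\tag{22}$$

whenever the bracket is positive. Together with (18), this gives:

| $L$ | $\beta_{0L},\beta_{1L},\dots$ | later terms, in modulus |
|---|---|---|
| 1 | $-1/2,\ 1/2$ | $<0.37$ |
| 2 | $1/4,\ -3/8$ | $<0.37$ |
| 3 | $-1/8,\ 1/4,\ -3/10$ | $<0.28$ |
| 4 | $1/16,\ -5/32,\ 19/80,\ -107/448$ | $<0.22$ |

For nucleons, exchange therefore changes the effective coupling by at most 15% at $L=3$ and 12% at $L=4$. To all orders, the ratio of these two effective couplings exceeds $3/4$. The corresponding weights in (1) have ratio $1/2$.

### 3.3 Comparison with data

Take $H_0$ to be the square root of an oscillator Hamiltonian, with $M_0^2(L)=M_\Delta^2+aL$. Let $W$ act on $\boldsymbol\rho$ alone. Then $\langle W\rangle_L$ does not depend on $L$. Normalizing (20) to the nucleon gives the first-order formula

$$M(L)=\sqrt{M_\Delta^2+aL}-(M_\Delta-M_N)\,I_L,\qquad I_L=\tfrac23\big[1+2c(-\tfrac12)^L\big].\tag{23}$$

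| $L$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | $\infty$ |
|---|---|---|---|---|---|---|---|---|
| $I_L$, nucleon | 1 | 1/2 | 3/4 | 5/8 | 11/16 | 21/32 | 43/64 | 2/3 |
| $I_L$, singlet | – | 1 | 1/2 | 3/4 | 5/8 | 11/16 | 21/32 | 2/3 |

The entries for $L\le2$ follow from familiar oscillator matrix elements [11].

The next table compares splittings between states with $J=L+S$, in MeV. Masses and model errors are taken from the tables of [1], with errors added in quadrature. Equation (23) uses only $M_\Delta-M_N=293$ MeV for these splittings.

| $L$ | states | data | Eq. (1) | Ref. [2] | Eq. (23) |
|---|---|---|---|---|---|
| 1 | $N(1675)-N(1520)$ | $155\pm62$ | 101 | 110 | 147 |
| 2 | $\Delta(1950)-N(1680)$ | $267\pm82$ | 171 | 200 | 220 |
| 3 | $N(2250)-N(2190)$ | $90\pm108$ | 72 | 80 | 183 |
| 4 | $\Delta(2420)-N(2220)$ | $155\pm125$ | 133 | 160 | 201 |
| 6 | $\Delta(2950)-N(2700)$ | $250\pm162$ | 112 | 130 | 197 |
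| | $\chi^2$ | | 2.9 | 1.8 | 1.3 |

All three descriptions are acceptable. These data do not select one, and I do not claim a better fit to the absolute masses.

## 4 Observations and conclusions

1. At high spin, the residual force enters each leading trajectory of (2) at order $L^0$ through the single number (4).
2. The instanton term becomes constant in $M$. In $M^2$ it grows like $2w(0)\sqrt{8\sigma L}$, whereas (1) keeps it bounded.
3. Even and odd $L$ have the same limiting shift. Persistent staggering is produced by no force in this class.
4. The selection rule of (1) does survive. Gluon exchange would lower the spin-1/2 $\Delta$ by the full nucleon shift. Klempt's order-of-magnitude argument thus becomes the exact limit (17).
5. For every force in the class, $\epsilon_{^28}=\min(\epsilon_{^210},\epsilon_{^21})$. The limiting singlet shift cannot exceed that of the nucleon, although (1) makes it up to three times larger.
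6. When the force is deepest at contact, $(M_\alpha-\epsilon_\alpha)^2-8\sigma L$ is exactly of order $L^{1/3}$. A constant Regge intercept is then only an approximation over a finite range of $L$.

## 5 Interpretation

The results have definite limits. The string in (2) carries no angular momentum, and the quark masses are equal. Tensor and spin–orbit forces and unsmeared singularities are not included. Neither are the momentum-dependent factors of Capstick and Isgur [12] or the Dirac structure of the Bonn model [4]. Result 1 is asymptotic and makes no numerical prediction for the observed spins. Result 2 applies there, but needs O(6) symmetry.

Within these limits, the spin-1/2 $\Delta$ states are better evidence against finite-range gluon exchange than the staggering is for instantons. A useful test lies at $L=3$. Equation (23) puts the lowest spin-1/2 nucleon doublet near 2040 MeV, while (1) puts it at 2151 MeV. If precise data confirmed a factor of two between odd and even shifts at $L=3$ and 4, the first-order law (23) would be excluded.
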